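\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbf Z}}
\def\RRR{{\mathbf R}}
\def\FF{{\mathbf F}}
\def\Aut{{\rm Aut}}
\def\Aff{{\rm Aff}}
\def\Dom{{\rm Dom}}
\def\Ker{{\rm Ker}}
\def\paut{p_{\rm a}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\Ga{\Gamma}
\def\E{\mathcal E}
\def\C{\mathcal C}
\def\H{\mathcal H}

\begin{document}

\title{Strong ergodicity and spectral gap for affine actions on homogeneous spaces of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be an arbitrary compact metrizable group, $L$ a closed subgroup, and $H$ a countable group of affine transformations of $X=K/L$. We show that the action on $X$ has a spectral gap exactly when it is strongly ergodic and has a spectral gap on the space $Y$ of connected components of $X$. So the two notions coincide whenever $X$ is connected, with no restriction on its dimension.

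This follows from an exact formula: the Cheeger constant of $X$ is the smaller of the Cheeger constant of $Y$ and the expansion constant of the sets with measure between $1/4$ and $1/2$. For translations of a connected space, we prove that the whole isoperimetric profile is concave. The main tool is a variational principle for actions which commute with a diffusion.

The factor $Y$ cannot be ignored, even for automorphisms of abelian groups. For each prime $p$, we construct a finitely generated group of automorphisms of $(\ZZ/p\ZZ)^{\ZZ}$ which is strongly ergodic and has no spectral gap.
\end{abstract}

\section{Introduction}

Consider a measure preserving action of a countable group $H$ on a probability space $(X,\nu)$, with Koopman representation $U$. The action has a \emph{spectral gap} if the space $L^2_0(X)$ of functions with mean zero contains no sequence of unit vectors $\xi_n$ with $\Vert U(g)\xi_n-\xi_n\Vert\to0$ for every $g\in H$. It is \emph{strongly ergodic} if $\nu(A_n)(1-\nu(A_n))\to0$ for all sets $A_n$ such that $\nu(gA_n\triangle A_n)\to 0$ for every $g\in H$. It has a \emph{stable spectral gap} if the diagonal action on $X\times X$ has a spectral gap.

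A spectral gap implies strong ergodicity, and Schmidt \cite{Sch} showed that the converse fails. The difference lies in the small sets. Strong ergodicity says that sets of a given size expand, whereas a spectral gap requires the rate of expansion to stay bounded below as the size tends to $0$. The distinction matters: the first property is an invariant of orbit equivalence and the second is not \cite{HK}, but it is the second which gives exponential rates for random walks and uniqueness of the invariant mean.

Bekka and Guivarc'h \cite{BG} proved that the two properties agree for groups of affine transformations of tori and nilmanifolds, and suggested that this is a general feature of homogeneous actions. Bekka and Francini \cite{BF} obtained the same conclusion for solenoids, that is, for connected compact abelian groups of finite dimension. Both proofs produce a factor on which the group acts through a virtually abelian group. This approach is not available for a general compact group. In infinite dimension the tools of linear algebraic groups are missing, and already for $SU(2)$ it is not known which subgroups have a spectral gap.

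Two further cases were known. Ab\'ert and Elek \cite[Proposition 3.1]{AE} treated the action of a dense subgroup on a compact group by translations (see also \cite[Theorem 7.1]{BISG}). Kechris and Tsankov \cite{KT} treated generalized Bernoulli shifts. On the other hand, \cite[Theorem 5]{AE} gives a strongly ergodic action without spectral gap on a homogeneous space of a profinite group.

We determine the relation between the two properties for all affine actions on homogeneous spaces of compact groups. Let $K$ be a compact metrizable group with identity component $K^0$, and let $L$ be a closed subgroup. Equip $X=K/L$ with its $K$-invariant probability measure $\nu$. An \emph{affine transformation} of $X$ is a mapping
$$
kL\mapsto a\,\alpha(k)L,\qquad a\in K,\quad \alpha\in\Aut(K),\quad \alpha(L)=L .
$$
These mappings form a group $\Aff(X)$ which preserves $\nu$. It also acts on $Y=K/K^0L$, the space of connected components of $X$.

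\begin{theorem}\label{Theo1}
Let $H$ be a countable group acting on $X=K/L$ by affine transformations. The following two statements are equivalent.
\begin{itemize}
\item[(i)] The action on $X$ has a spectral gap.
\item[(ii)] The action on $X$ is strongly ergodic and the action on $Y$ has a spectral gap.
\end{itemize}
In particular, if $X$ is connected, every strongly ergodic affine action on $X$ has a spectral gap.
\end{theorem}

It follows that the spectral gap property is preserved by orbit equivalences between affine actions on connected spaces $K/L$.

Theorem~\ref{Theo1} comes from an identity which loses no constant. Let $\mu$ be a finitely supported probability measure on $H$. For a measurable set $A\subset X$, put
$$
\partial(A)=\sum_{g\in H}\mu(g)\,\nu(gA\triangle A),
$$
and define
$$
h(X,\mu)=\inf_{0<\nu(A)\le 1/2}\frac{\partial(A)}{\nu(A)},\qquad
h^+(X,\mu)=\inf_{1/4\le\nu(A)\le 1/2}\frac{\partial(A)}{\nu(A)},
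$$
with $\inf\emptyset=+\infty$. The Cheeger constant $h$ measures the spectral gap, while $h^+$ sees only large sets.

\begin{theorem}\label{Theo2}
In the situation of Theorem~\ref{Theo1}, for every finitely supported probability measure $\mu$ on $H$,
$$
h(X,\mu)=\min\{h(Y,\mu),\ h^+(X,\mu)\}.
$$
In particular, $h(X,\mu)=h^+(X,\mu)$ when $X$ is connected.
\end{theorem}

Thus, on a connected space, small sets always expand at least as well as large ones. As there is no dependence on the dimension, this applies uniformly to families of spheres, tori or unitary groups.

For isometric actions we can say more. The \emph{isoperimetric profile} of the action is the function
$$
I_\mu(v)=\inf\{\partial(A)\ :\ \nu(A)=v\},\qquad 0\le v\le1 .
$$

\begin{theorem}\label{Theo3}
Let $X=K/L$ be connected and not a point. Assume either that $H$ acts by translations, or that $K^0$ is semisimple and $H$ acts by affine transformations. Then $I_\mu$ is concave for every $\mu$, and $h(X,\mu)=2I_\mu(1/2)$.
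\end{theorem}

This applies, for instance, to any finite set of rotations of a sphere. It is an analogue for group actions of the concavity of the isoperimetric profile under non-negative Ricci curvature, which E.~Milman \cite{Mil} used to deduce a spectral gap from weak concentration.

For automorphisms, and for abelian groups, Theorem~\ref{Theo1} yields a criterion for strong ergodicity in terms of the unitary dual $\widehat K$. Let $\paut:\Aff(K)\to\Aut(K)$ denote the automorphism part.

\begin{corollary}\label{Cor1}
Let $K$ be a connected compact metrizable group.
\begin{itemize}
\item[(i)] A countable subgroup of $\Aut(K)$ is strongly ergodic on $K$ if and only if it has no invariant mean on $\widehat K\setminus\{1\}$.
\item[(ii)] Let $K$ be abelian and $H$ a countable subgroup of $\Aff(K)$. Then strong ergodicity, spectral gap and stable spectral gap are equivalent for $H$. They hold if and only if $\paut(H)$ has no invariant mean on $\widehat K\setminus\{1\}$.
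\end{itemize}
\end{corollary}

The link between invariant means on the dual and the spectral gap of a group of automorphisms is classical (see \cite{FS}, \cite{KT}). What is new here is the link with strong ergodicity. The last result shows that the corollary breaks down without connectedness.

\begin{theorem}\label{Theo4}
Let $p$ be a prime and $K=(\ZZ/p\ZZ)^{\ZZ}$.
\begin{itemize}
\item[(i)] There is a finitely generated subgroup $H$ of $\Aut(K)$ which is strongly ergodic on $K$ and has no spectral gap.
\item[(ii)] There is a finitely generated subgroup $H'$ of $\Aff(K)$, with $\paut(H')=H$, whose action is weakly mixing and has a spectral gap, but no stable spectral gap.
\end{itemize}
\end{theorem}

Two limits of these results should be stated. They compare the two properties and do not decide whether every dense subgroup of $SU(2)$ has them. Also, they concern compact groups $K$, and so do not address the question in \cite{BG} about lattices in non-compact Lie groups.

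Let us describe the proof of Theorem~\ref{Theo2}. The task is to enlarge a small, almost invariant set without increasing its relative boundary. Ab\'ert and Elek do this by taking unions of right translates. On $K/L$, or in the presence of automorphisms, there may be no non-trivial transformation commuting with $H$, and we use two substitutes.

Along the semisimple part of $K^0$, there is a heat semigroup which commutes with every affine transformation. Passing to level sets of the heat flow does not increase the boundary on average; this idea is borrowed from the evolving sets of Morris and Peres \cite{MP}. The difficulty is that the level sets may jump from being tiny to being everything. We exclude such jumps by a variational argument which uses the locality of the generator.

Along the abelian part of $K^0$, automorphisms need not be isometries and there is in general no commuting diffusion. Here we use power maps, which almost commute with $H$ for suitable exponents and produce independent copies of a given set. Chifan and Ioana \cite{CI} make a related use of a mixing centralizer.

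Section~\ref{S2} contains preliminaries. The variational principle is proved in Section~\ref{S3} and applied to compact groups in Section~\ref{S4}. The abelian part is treated in Section~\ref{S5}, and the proofs of Theorems~\ref{Theo1} and~\ref{Theo2} are completed in Section~\ref{S6}. Theorems~\ref{Theo3} and~\ref{Theo4} occupy the last two sections.

\section{Some basic facts on Cheeger constants}\label{S2}

In this section and the next, $H$ acts on an arbitrary standard probability space $(X,\nu)$, preserving $\nu$. Functions are real valued and $\Vert\cdot\Vert$ is the $L^2$-norm. Sets and functions on a factor are identified with their lifts to $X$.

For a finitely supported probability measure $\mu$ on $H$ and $f\in L^1(X)$, set
$$
\partial(f)=\sum_{g\in H}\mu(g)\Vert f\circ g-f\Vert_1 ,
$$
so that $\partial(1_A)=\partial(A)$. This is a seminorm, and $\partial(f)\le2\Vert f\Vert_1$. For $f\ge0$, Fubini's theorem gives the coarea formula
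\begin{equation}\label{coarea}
\partial(f)=\int_0^\infty\partial(\{f>s\})\,ds .
\end{equation}
By a \emph{Markov operator} we mean a positivity preserving operator which fixes the constants and preserves the integral. Such an operator contracts the $L^1$-norm. Hence
\begin{equation}\label{contract}
\partial(Pf)\le\partial(f)\quad\text{for every Markov operator $P$ commuting with $U(H)$.}
\end{equation}
The following lemma is standard.

\begin{lemma}\label{Lem-Cheeger}
\begin{itemize}
\item[(i)] The action has a spectral gap if and only if $h(X,\mu)>0$ for some $\mu$.
\item[(ii)] If the action is strongly ergodic, then $h^+(X,\mu)>0$ for some $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $X$ is not a point. Suppose that $h=h(X,\mu)>0$. Let $\xi\in L^2_0(X)$ and $D=\sum_g\mu(g)\Vert\xi\circ g-\xi\Vert$. Let $f_+$ and $f_-$ be the positive and negative parts of $\xi$ minus a median of $\xi$. Their supports have measure at most $1/2$. By \eqref{coarea} and the Cauchy--Schwarz inequality,
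$$
h\Vert f_\pm\Vert^2\le\partial(f_\pm^2)\le2\Vert f_\pm\Vert D .
$$
So $\Vert\xi\Vert\le\Vert f_+\Vert+\Vert f_-\Vert\le 4D/h$, and there is a spectral gap.

Suppose now that $h(X,\mu)=0$ for all $\mu$. Apply this to the uniform measures on finite sets increasing to $H$. We obtain sets $A_n$ with $0<\nu(A_n)\le1/2$ and $\nu(gA_n\triangle A_n)/\nu(A_n)\to0$ for every $g$. After normalization, the vectors $1_{A_n}-\nu(A_n)$ are almost invariant. If $h^+(X,\mu)=0$ for all $\mu$, we can also require $\nu(A_n)\ge1/4$, and the action is not strongly ergodic.
\end{proof}

\section{A variational principle for actions commuting with a diffusion}\label{S3}

Let $Z$ be a factor of the system $(X,\nu,H)$.

\begin{definition}
A \emph{diffusion of $X$ over $Z$} is a semigroup $P_t=e^{-t\Delta}$, where $\Delta$ is a non-negative self-adjoint operator on $L^2(X)$, with the following properties.
\begin{itemize}
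\item[(D1)] Each $P_t$ is a Markov operator commuting with $U(H)$.
\item[(D2)] $\Ker\,\Delta=L^2(Z)$, and $\Delta\ge1$ on $L^2(Z)^\perp$.
\item[(D3)] If $f\in\Dom\,\Delta$ and $s\in\RRR$, then $\Delta f=0$ almost everywhere on $\{f=s\}$.
\end{itemize}
\end{definition}

We write $\E(f)=\Vert\Delta^{1/2}f\Vert^2\in[0,+\infty]$ for the associated Dirichlet form. It is lower semicontinuous on $L^2(X)$. Moreover, $\E(\varphi\circ f)\le\E(f)$ for every $1$-Lipschitz function $\varphi$ with $\varphi(0)=0$; see \cite[Theorem 1.4.1]{FOT}.

Fix $\mu$, real numbers $\la$ and $\kappa$, and an interval $[a,b]$ with $0\le a<b<1$. For a measurable set $A$, define
$$
\Phi(A)=\la\nu(A)+\kappa-\partial(A).
$$
We assume that there are $c,\delta>0$ such that
\begin{equation}\label{barrier}
\Phi(A)\le-c\qquad\text{whenever}\qquad\nu(A)\in[a-\delta,a)\cup(b,b+\delta].
\end{equation}
The next proposition is the main step of the paper. It says that a diffusion cannot carry a set across the barrier \eqref{barrier}.

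\begin{proposition}\label{Pro-Key}
Assume that there is a diffusion of $X$ over $Z$ and that \eqref{barrier} holds. If some measurable set $A$ satisfies $a\le\nu(A)\le b$ and $\Phi(A)>0$, then so does some measurable subset of $Z$.
\end{proposition}

We first pass from sets to functions. For $m\in[0,1]$ and a measurable function $f$ with $0\le f\le m$, put
$$
\Phi(f,m)=\la\int_X f\,d\nu+\kappa m-\partial(f)=\int_0^m\Phi(\{f>s\})\,ds .
$$
Let $\C$ be the set of such pairs $(f,m)$ for which
$$
\nu(\{f=m\})\ge a\qquad\text{and}\qquad\nu(\{f=0\})\ge1-b .
$$
For $(f,m)\in\C$ and $0\le s<m$, the set $\{f>s\}$ has measure in $[a,b]$. By passing to almost everywhere convergent subsequences, one sees that $\C$ is closed in $L^2(X)\times\RRR$. It is therefore complete for the distance $\Vert f-f'\Vert+|m-m'|$, and $\Phi$ is continuous and bounded above on $\C$.

The following lemma brings a perturbation of an element of $\C$ back into $\C$. The essential point is that the loss depends on the perturbation only where $f$ takes its two extreme values.

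\begin{lemma}\label{Lem-Trunc}
There is a constant $C$ with the following property. Let $(f,m)\in\C$ and $E=\{f=0\}\cup\{f=m\}$. For every measurable $u$ with $0\le u\le m$, there are numbers $0\le\alpha\le\beta\le m$ such that
$$
\widetilde u=(\min(u,\beta)-\alpha)_+\qquad\text{and}\qquad\widetilde m=\beta-\alpha
$$
satisfy $(\widetilde u,\widetilde m)\in\C$ and
$$
\Phi(\widetilde u,\widetilde m)\ \ge\ \Phi(u,m)+c\,(m-\widetilde m)-C\,\Vert 1_E\,(u-f)\Vert .
$$
Moreover, $\Vert\widetilde u-u\Vert\le m-\widetilde m$ and $\E(\widetilde u)\le\E(u)$.
\end{lemma}

\begin{proof}
The function $v(s)=\nu(\{u>s\})$ is non-increasing and right-continuous, and $v(m)=0$. Let $\alpha$ be the least $s\ge0$ with $v(s)\le b$. Let $\beta=m$ if $a=0$, and $\beta=\inf\{s\ge0:v(s)<a\}$ otherwise. Then $0\le\alpha\le\beta\le m$ and
$$
\nu(\{u\le\alpha\})\ge1-b,\qquad\nu(\{u\ge\beta\})\ge a .
$$
Hence $(\widetilde u,\widetilde m)\in\C$. The last assertion of the lemma holds because $0\le u-\widetilde u\le\alpha+m-\beta$ and the truncation is $1$-Lipschitz.

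Let $J=[0,\alpha)\cup(\beta,m)$ be the set of levels which have been removed. It has length $m-\widetilde m$, and
$$
\Phi(u,m)-\Phi(\widetilde u,\widetilde m)=\int_J\Phi(\{u>s\})\,ds .
$$
For $s\in J$, we have $v(s)\notin[a,b]$.

Put $r=\delta^{-1/2}\Vert1_E(u-f)\Vert$ and $B=E\cap\{|u-f|>r\}$. By Chebyshev's inequality, $\nu(B)\le\delta$. If $r\le s<m-r$, then
$$
\{f=m\}\setminus B\ \subset\ \{u>s\}\ \subset\ \{f>0\}\cup B ,
$$
so that $a-\delta\le v(s)\le b+\delta$. By \eqref{barrier}, we have $\Phi(\{u>s\})\le-c$ for all $s\in J$ outside a set of length at most $2r$. On the exceptional set we use $\Phi\le|\la|+|\kappa|$. Therefore
$$
\int_J\Phi(\{u>s\})\,ds\le-c\,(m-\widetilde m)+2r\,(|\la|+|\kappa|+c),
$$
and we can take $C=2\delta^{-1/2}(|\la|+|\kappa|+c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro-Key}]
By \eqref{contract}, every Markov operator $P$ commuting with $U(H)$ satisfies
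\begin{equation}\label{increase}
\Phi(Pf,m)\ge\Phi(f,m).
\end{equation}

\noindent$\bullet$ \emph{First step: choice of an almost extremal function.}
The pair $(1_A,1)$ lies in $\C$. Apply Lemma~\ref{Lem-Trunc} to this pair and to $u=P_t1_A$, which has finite energy for $t>0$. As $P_t1_A\to1_A$ in $L^2$, for small $t$ we obtain $(f_0,m_0)\in\C$ with $\Phi(f_0,m_0)>0$ and $\E(f_0)<\infty$. Fix $\eta>0$ so small that the function
$$
\Psi(f,m)=\Phi(f,m)-\eta\,\E(f)
$$
takes a positive value $\sigma$ at $(f_0,m_0)$.

The function $\Psi:\C\to\RRR\cup\{-\infty\}$ is upper semicontinuous and bounded above, and $\C$ is complete. Let $0<\eps<c/2$. Ekeland's variational principle \cite{Eke} provides $(f,m)\in\C$ with $\Psi(f,m)\ge\sigma$ and
\begin{equation}\label{Ekeland}
\Psi(f',m')\le\Psi(f,m)+\eps\,\bigl(\Vert f'-f\Vert+|m'-m|\bigr)\qquad\text{for all }(f',m')\in\C .
\end{equation}
In particular, $\E(f)<\infty$ and $\Phi(f,m)\ge\sigma$. Note that $\eta$ and $\sigma$ do not depend on $\eps$. Let $E=\{f=0\}\cup\{f=m\}$.

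\medskip
\noindent$\bullet$ \emph{Second step: we claim that $f\in\Dom\,\Delta$ and $\Vert\Delta f\Vert\le\eps/\eta$.}
For $t>0$, apply Lemma~\ref{Lem-Trunc} to $(f,m)$ and $u=P_tf$. By \eqref{increase},
$$
\Psi(\widetilde u,\widetilde m)\ge\Phi(f,m)+c\,(m-\widetilde m)-C\Vert1_E(P_tf-f)\Vert-\eta\,\E(P_tf).
$$
By \eqref{Ekeland},
$$
\Psi(\widetilde u,\widetilde m)\le\Phi(f,m)-\eta\,\E(f)+\eps\Vert P_tf-f\Vert+2\eps\,(m-\widetilde m).
$$
Since $2\eps<c$, these two inequalities give
$$
\eta\,\bigl(\E(f)-\E(P_tf)\bigr)\le C\Vert1_E(P_tf-f)\Vert+\eps\Vert P_tf-f\Vert .
$$
For $x\ge0$, we have $x(1-e^{-2tx})\ge t^{-1}(1-e^{-tx})^2$. By the spectral theorem, it follows that $\E(f)-\E(P_tf)\ge t^{-1}\Vert f-P_tf\Vert^2$. Writing $w_t=(f-P_tf)/t$, we obtain
\begin{equation}\label{main}
\eta\Vert w_t\Vert^2\le C\Vert1_E\,w_t\Vert+\eps\Vert w_t\Vert .
\end{equation}

We use \eqref{main} twice. It shows first that $\Vert w_t\Vert\le(C+\eps)/\eta$ for all $t$. As $(1-e^{-tx})/t$ increases to $x$ when $t\downarrow0$, this implies that $f\in\Dom\,\Delta$ and that $w_t\to\Delta f$ in $L^2$. Now (D3) gives $1_E\,\Delta f=0$. Letting $t\to0$ in \eqref{main}, we find $\eta\Vert\Delta f\Vert^2\le\eps\Vert\Delta f\Vert$, as claimed.

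\medskip
\noindent$\bullet$ \emph{Third step: passage to the factor.}
Let $u$ be the conditional expectation of $f$ on $Z$. By (D2),
$$
\Vert u-f\Vert\le\Vert\Delta f\Vert\le\eps/\eta .
$$
The conditional expectation is a Markov operator commuting with $U(H)$. So Lemma~\ref{Lem-Trunc} and \eqref{increase} give $(\widetilde u,\widetilde m)\in\C$, with $\widetilde u$ a function on $Z$, such that
$$
\Phi(\widetilde u,\widetilde m)\ge\sigma-C\eps/\eta .
$$
This is positive if $\eps$ is small enough. Then $\Phi(\{\widetilde u>s\})>0$ for some $s\in[0,\widetilde m)$, and this level set has the required properties.
\end{proof}

\begin{corollary}\label{Cor-Diffusion}
Assume that there is a diffusion of $X$ over $Z$.
\begin{itemize}
\item[(i)] For every $\mu$, we have $h(X,\mu)=\min\{h(Z,\mu),h^+(X,\mu)\}$.
\item[(ii)] If $Z$ is a point and $X$ is non-atomic, then $I_\mu$ is concave.
\end{itemize}
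\end{corollary}

\begin{proof}
(i) The inequality $\le$ is clear. If it is strict, choose real numbers $\la,\la'$ with
$$
h(X,\mu)<\la<\la'<\min\{h(Z,\mu),h^+(X,\mu)\}.
$$
Take $\kappa=a=0$ and $b=\delta=1/4$. Then \eqref{barrier} holds with $c=(\la'-\la)/4$. There is a set $A$ with $\nu(A)\le1/2$ and $\Phi(A)>0$, and necessarily $\nu(A)<1/4$. Proposition~\ref{Pro-Key} gives a subset $A'$ of $Z$ with $\nu(A')\le1/4$ and $\partial(A')<\la\nu(A')$. This contradicts $\la<h(Z,\mu)$.

(ii) As $X$ is non-atomic, $I_\mu$ is $2$-Lipschitz. If it is not concave, there are $0<a<v<b<1$ and an affine function $\ell(x)=\la x+\kappa$ with
$$
\ell(a)<I_\mu(a),\qquad\ell(b)<I_\mu(b),\qquad\ell(v)>I_\mu(v).
$$
By continuity, \eqref{barrier} holds for some $c,\delta>0$. Proposition~\ref{Pro-Key} then gives a subset of $Z$ with measure in $[a,b]$, which is impossible.
\end{proof}

\section{A canonical diffusion associated to a compact group}\label{S4}

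We return to $X=K/L$. If $g$ is the affine transformation $kL\mapsto a\alpha(k)L$, then
\begin{equation}\label{theta}
g(kx)=\theta_g(k)\,g(x)\qquad\text{for all }k\in K,\ x\in X,
\end{equation}
where $\theta_g\in\Aut(K)$ is given by $\theta_g(k)=a\alpha(k)a^{-1}$.

Let $S$ be the closure of the commutator subgroup of $K^0$; the group $K^0$ is called semisimple when $S=K^0$. Since $S$ is characteristic in $K$, the space
$$
Z=K/SL
$$
is a factor of $X$ for the action of $\Aff(X)$. It is a homogeneous space of $K/S$, and the induced transformations are affine.

\begin{proposition}\label{Pro-Casimir}
For every countable group acting on $X$ by affine transformations, there is a diffusion of $X$ over $Z$.
\end{proposition}

\begin{proof}
We use the structure theorem for connected compact groups \cite[Theorems 9.2 and 9.19]{HM}. It states that $S$ is the quotient, by a totally disconnected central subgroup, of a product of simply connected compact simple Lie groups. There are at most countably many factors, as $K$ is metrizable. Let $S_j$ be their images in $S$. These are connected simple Lie groups which are normal in $S$, commute with each other, and generate a dense subgroup.

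Every $\theta\in\Aut(K)$ permutes the $S_j$. Indeed, $\theta(S_j)$ is not central in $S$, so it fails to commute with some $S_k$. The closure of $[\theta(S_j),S_k]$ is then a non-trivial closed connected normal subgroup of both groups, whence $\theta(S_j)=S_k$.

Let $S$ act on $L^2(X)$ by left translations. Let
$$
\Delta_j=-\sum_iD_{j,i}^2
$$
be the Casimir operator of $S_j$. Here the $D_{j,i}$ are the generators of the flows on $X$ given by an orthonormal basis of the Lie algebra of $S_j$. The scalar product is a negative multiple of the Killing form, chosen so that the least non-zero Casimir eigenvalue of an irreducible representation of $S_j$ equals $1$. This normalization is preserved by isomorphisms.

Decompose the complexification of $L^2(X)$ into its isotypical components $\H_\pi$, for $\pi\in\widehat S$. By Schur's lemma, $\Delta_j$ acts on $\H_\pi$ as a scalar $c_j(\pi)$. This scalar is $0$ if $\pi$ is trivial on $S_j$ and is at least $1$ otherwise. As $\pi$ is finite dimensional, it is trivial on all but finitely many $S_j$. Define $\Delta$ to be the self-adjoint operator which acts on $\H_\pi$ as $c(\pi)=\sum_jc_j(\pi)$. Property (D2) is then clear.

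The operator $e^{-t\Delta_j}$ is convolution with the heat kernel of $S_j$, so it is a Markov operator. Hence so is $e^{-t\Delta}$, which is a strong limit of finite products of these operators. By \eqref{theta}, conjugation by $U(g)$ permutes the $\Delta_j$ in the same way as $\theta_g$ permutes the $S_j$. So $U(g)$ commutes with $\Delta$, and (D1) holds.

It remains to check (D3). Let $D$ be the generator of a measure preserving flow $(\varphi_t)$ and let $f\in\Dom\,D$. For almost every $x$, the function $t\mapsto f(\varphi_tx)$ agrees almost everywhere with a locally absolutely continuous function, whose derivative is $(Df)(\varphi_tx)$. The derivative of such a function vanishes almost everywhere on any given level set. By Fubini's theorem, $Df=0$ almost everywhere on $\{f=s\}$. If $f\in\Dom\,D^2$, we apply this fact again to $Df$ and its level set $\{Df=0\}$. We get $D^2f=0$ almost everywhere on $\{f=s\}$.

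On $\H_\pi$, we have $0\le-D_{j,i}^2\le c_j(\pi)\le c(\pi)$. So every $f\in\Dom\,\Delta$ lies in the domain of each $D_{j,i}^2$, and the series $\sum_j\Delta_jf$ converges to $\Delta f$ in $L^2$. Each term vanishes almost everywhere on $\{f=s\}$, and (D3) follows.
\end{proof}

\section{Compact groups with abelian identity component}\label{S5}

Throughout this section, we assume that $T=K^0$ is abelian. We fix an affine action of $H$ on $X=K/L$ and a finitely supported probability measure $\mu$ on $H$.

Let $\nu_2$ be the law of $(x,tx)\in X\times X$, where $x$ has law $\nu$ and $t$ is an independent Haar distributed element of $T$. This is the relatively independent self-joining of $X$ over $Y$. Both of its marginals equal $\nu$, and by \eqref{theta} it is invariant under the diagonal action of $H$. We write $\partial_2$ for the boundary functional of the system $(X\times X,\nu_2)$.

The next lemma shows that this larger system can be simulated inside $X$.

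\begin{lemma}\label{Lem-Copies}
For every Borel set $B\subset X\times X$ and every $\eps>0$, there is a Borel set $A\subset X$ with
$$
|\nu(A)-\nu_2(B)|<\eps\qquad\text{and}\qquad|\partial(A)-\partial_2(B)|<\eps .
$$
\end{lemma}

\begin{proof}
By the Peter--Weyl theorem, $K$ has arbitrarily small closed normal subgroups $N$ such that $K/N$ is a Lie group. For such an $N$, let $q_N$ be the projection of $X$ onto $X_N=K/NL$. The group $T$ maps onto the identity component of $K/N$. So $X_N$ is a finite disjoint union of $T$-orbits, each of which is a torus. Choose a base point $z_i$ in each orbit, and define continuous mappings
$$
\Theta_{N,n}:X_N\to X_N,\qquad tz_i\mapsto t^nz_i\qquad(n\ge1).
$$
If $\chi,\psi$ are characters of a torus, not both trivial, then $\chi\psi^n\neq1$ for large $n$. Applying this on each orbit, we see that, for $x$ with law $\nu$,
\begin{equation}\label{equi}
\text{the law of }\bigl(q_Nx,\ \Theta_{N,n}q_Nx\bigr)\text{ converges weakly to }(q_N\times q_N)_*\nu_2 .
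\end{equation}

Let $\eps'>0$. Choose $N$ and a continuous function $F:X_N\times X_N\to[0,1]$ whose lift $\widetilde F$ to $X\times X$ is within $\eps'$ of $1_B$ in $L^1(\nu_2)$. Put
$$
f_n(x)=F(q_Nx,\ \Theta_{N,n}q_Nx).
$$

\noindent\textbf{Claim:} Let $\Sigma={\rm supp}(\mu)\cup\{e\}$. Along some sequence $n\to\infty$, the joint law of $(f_n\circ g)_{g\in\Sigma}$ under $\nu$ converges to the joint law of $(\widetilde F\circ g)_{g\in\Sigma}$ under $\nu_2$.

\medskip
Indeed, let $M=\bigcap_{g\in\Sigma}\theta_g^{-1}(N)$. Then $K/M$ is a Lie group. By \eqref{theta}, each $g\in\Sigma$ induces a continuous mapping $\overline g:X_M\to X_N$ with
$$
q_N\circ g=\overline g\circ q_M\qquad\text{and}\qquad\overline g(tz)=\theta_g(t)\,\overline g(z)\quad(t\in T,\ z\in X_M).
$$
For each base point $z'_i$ of $X_M$, write $\overline g(z'_i)=b_{g,i}z_k$, where $b_{g,i}\in T$ and $z_k$ is a base point of $X_N$. For $z=tz'_i$, we then have
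$$
\Theta_{N,n}\,\overline g(z)=\theta_g(t)^n\,b_{g,i}^n\,z_k=b_{g,i}^{\,n-1}\ \overline g(\Theta_{M,n}z).
$$
There are only finitely many elements $b_{g,i}$, and $T$ is compact. So there is a sequence $n\to\infty$ along which all the $b_{g,i}^{\,n-1}$ tend to $e$. Along this sequence,
$$
f_n(gx)-F\bigl(\overline g(q_Mx),\ \overline g(\Theta_{M,n}q_Mx)\bigr)\longrightarrow0
$$
uniformly in $x$, for every $g\in\Sigma$. The claim now follows from \eqref{equi}, applied to $M$.

\medskip
By the claim, $\int f_n\,d\nu\to\int\widetilde F\,d\nu_2$ and $\partial(f_n)\to\partial_2(\widetilde F)$. Moreover, for $A_n=\{f_n>1/2\}$,
$$
\Vert1_{A_n}-f_n\Vert_1=\int\min(f_n,1-f_n)\,d\nu\longrightarrow\int\min(\widetilde F,1-\widetilde F)\,d\nu_2\le\eps' .
$$
So $A=A_n$ works for large $n$ in our sequence, provided that $4\eps'<\eps$.
\end{proof}

\begin{proposition}\label{Pro-Abelian}
If $K^0$ is abelian, then $h(X,\mu)=\min\{h(Y,\mu),h^+(X,\mu)\}$.
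\end{proposition}

\begin{proof}
Suppose, to the contrary, that
$$
h(X,\mu)<\la<\min\{h(Y,\mu),h^+(X,\mu)\}
$$
for some $\la$. Put $\Phi=\la\nu-\partial$ on subsets of $X$, and $\Phi_2=\la\nu_2-\partial_2$ on subsets of $X\times X$. Then
$$
\sigma=\sup\{\Phi(A)\ :\ \nu(A)\le1/2\}>0 .
$$
Call a sequence $(A_n)$ \emph{maximizing} if $\nu(A_n)\le1/2$ and $\Phi(A_n)\to\sigma$. The limit points of $\nu(A_n)$, over all maximizing sequences, form a non-empty compact set. Let $v$ be its largest element, and choose a maximizing sequence with $\nu(A_n)\to v$ and $\Phi(A_n)>0$. As $\la<h^+(X,\mu)$, we have $\nu(A_n)<1/4$.

Consider the union and the intersection of two copies of $A_n$:
$$
B_n=(A_n\times X)\cup(X\times A_n),\qquad C_n=A_n\times A_n .
$$
Both have $\nu_2$-measure less than $1/2$. Lemma~\ref{Lem-Copies} therefore shows that $\Phi_2(B_n)\le\sigma$ and $\Phi_2(C_n)\le\sigma$. On the other hand, $\nu_2(B_n)+\nu_2(C_n)=2\nu(A_n)$. Also, the elementary inequality
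$$
|\max(x,y)-\max(x',y')|+|\min(x,y)-\min(x',y')|\le|x-x'|+|y-y'|
$$
gives $\partial_2(B_n)+\partial_2(C_n)\le2\partial(A_n)$. Hence
$$
\Phi_2(B_n)+\Phi_2(C_n)\ge2\Phi(A_n),
$$
and it follows that $\Phi_2(B_n)\to\sigma$. By Lemma~\ref{Lem-Copies} and the maximality of $v$, we get $\limsup\nu_2(B_n)\le v$.

Let $p_n(x)=\int_T1_{A_n}(tx)\,dt$ be the conditional expectation of $1_{A_n}$ on $Y$. Then $\nu_2(C_n)=\Vert p_n\Vert^2$, so that
$$
\nu_2(B_n)=\nu(A_n)+\Vert1_{A_n}-p_n\Vert^2 .
$$
Thus $\Vert1_{A_n}-p_n\Vert\to0$, and the subsets $A'_n=\{p_n>1/2\}$ of $Y$ satisfy $\nu(A_n\triangle A'_n)\to0$. For large $n$, we then have $\nu(A'_n)\le1/2$ and $\Phi(A'_n)>0$. This contradicts $\la<h(Y,\mu)$.
\end{proof}

\section{Proofs of Theorems~\ref{Theo1} and~\ref{Theo2}}\label{S6}

\begin{proof}[Proof of Theorem~\ref{Theo2}]
Let $Z=K/SL$ be as in Section~\ref{S4}. By Proposition~\ref{Pro-Casimir} and Corollary~\ref{Cor-Diffusion},
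$$
h(X,\mu)=\min\{h(Z,\mu),h^+(X,\mu)\}.
$$
The group $K/S$ has abelian identity component $K^0/S$, and the space of components of $Z$ is $Y$. By Proposition~\ref{Pro-Abelian},
$$
h(Z,\mu)=\min\{h(Y,\mu),h^+(Z,\mu)\}.
$$
Since $Z$ is a factor of $X$, we have $h^+(X,\mu)\le h^+(Z,\mu)$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theo1}]
A spectral gap passes to factors and implies strong ergodicity, so (i) implies (ii). Assume (ii). By Lemma~\ref{Lem-Cheeger}, there are $\mu_1,\mu_2$ with $h^+(X,\mu_1)>0$ and $h(Y,\mu_2)>0$. Both constants remain positive for $\mu=(\mu_1+\mu_2)/2$. Theorem~\ref{Theo2} gives $h(X,\mu)>0$, and Lemma~\ref{Lem-Cheeger} gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
We use the well-known fact that a group acting on a set $\Omega$ has an invariant mean on $\Omega$ if and only if $\ell^2(\Omega)$ has almost invariant vectors.

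An affine transformation $g$ of $K$ permutes the Peter--Weyl components of $L^2_0(K)$ according to the action of $\paut(g)$ on $\widehat K\setminus\{1\}$. Taking the norms of the components therefore turns almost invariant unit vectors in $L^2_0(K)$ into almost invariant unit vectors in $\ell^2(\widehat K\setminus\{1\})$. So $H$ has a spectral gap whenever $\paut(H)$ has no invariant mean on $\widehat K\setminus\{1\}$. For a group of automorphisms the converse also holds, because the irreducible characters span an equivariant copy of $\ell^2(\widehat K\setminus\{1\})$ in $L^2_0(K)$. Together with Theorem~\ref{Theo1}, this proves (i).

Let $K$ be abelian. Then $\nu_2=\nu\otimes\nu$. Lemma~\ref{Lem-Copies}, and the invariance of $\partial$ under complementation, give $h(K\times K,\mu)=h(K,\mu)$. So a spectral gap implies a stable spectral gap. The mapping $(x,y)\mapsto xy^{-1}$ exhibits the action of $\paut(H)$ on $K$ as a factor of the diagonal action of $H$. Hence a stable spectral gap for $H$ implies a spectral gap for $\paut(H)$. By the previous paragraph, this excludes an invariant mean on $\widehat K\setminus\{1\}$, which in turn implies a spectral gap for $H$. With Theorem~\ref{Theo1}, we obtain (ii).
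\end{proof}

\section{Proof of Theorem~\ref{Theo3}}

The space $X$ is infinite and homogeneous, so $\nu$ has no atoms. If $K^0$ is semisimple, the factor $Z$ of Section~\ref{S4} is $K/K^0L$, which is a point. Then $I_\mu$ is concave by Proposition~\ref{Pro-Casimir} and Corollary~\ref{Cor-Diffusion}.

Assume now that $H$ acts by translations. Let $N$ be a closed normal subgroup of $K$ such that $K/N$ is a Lie group and $X_N=K/NL$ is not a point. Then $X_N$ is a closed connected manifold, and it carries a $K$-invariant Riemannian metric. Rescale the metric so that the first non-zero eigenvalue of the Laplace--Beltrami operator $\Delta$ is $1$.

The heat semigroup is a diffusion of $X_N$ over a point. Indeed, (D1) and (D2) are clear. The domain of $\Delta$ is the Sobolev space $W^{2,2}$. The weak derivatives of a Sobolev function vanish almost everywhere on any given level set, and applying this fact twice in local charts gives (D3). By Corollary~\ref{Cor-Diffusion}, the profile $I_{\mu,N}$ of $X_N$ is concave.

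Every measurable subset of $X$ can be approximated in measure by subsets of the factors $X_N$, and each $I_{\mu,N}$ is $2$-Lipschitz. Hence $I_\mu=\inf_NI_{\mu,N}$, and an infimum of concave functions is concave.

In both cases $I_\mu(0)=0$, so $I_\mu(v)/v$ is non-increasing. Its infimum on $(0,1/2]$ is therefore $2I_\mu(1/2)$. \qed

\begin{remark}
The same semigroup applies to isometric extensions of arbitrary systems. Let $H$ act on a standard probability space $Z$, preserving the measure. Let $X=Z\times M$ be the skew product defined by a measurable cocycle with values in the isometry group of a closed connected Riemannian manifold $M$. After rescaling, the heat semigroup along the fibres is a diffusion of $X$ over $Z$. So, if $Z$ has a spectral gap and $X$ is strongly ergodic, then $X$ has a spectral gap.
\end{remark}

\section{Proof of Theorem~\ref{Theo4}}

Let $R=\FF_p[u]$ and $\Ga=SL_3(R)$. The groups $\Ga$ and $\Ga\ltimes R^3$ are lattices in $SL_3(k)$ and $SL_3(k)\ltimes k^3$, for the local field $k=\FF_p((u^{-1}))$. They therefore have Kazhdan's property (T) and are finitely generated; see \cite[Chapter 1]{BHV}.

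Choose integers $1\le e_1<e_2<\cdots$ such that $R$ contains $n$ distinct monic irreducible polynomials $Q_{n,1},\dots,Q_{n,n}$ of degree $e_n$. Put
$$
W_{n,i}=(R/Q_{n,i}R)^3\qquad(n\ge1,\ 1\le i\le n).
$$
This is a vector space of dimension $3e_n$ over $\FF_p$.

Partition $\ZZ$ into finite intervals in such a way that, for every $n\ge1$, exactly $3e_n$ of them have $n$ elements. Let $J_{n,i}$ be the set of the $i$-th elements of these $3e_n$ intervals. The sets $J_{n,i}$ form a partition of $\ZZ$, and
$$
J_{n,i+1}=J_{n,i}+1\qquad\text{for }1\le i<n .
$$
Fix linear isomorphisms $\FF_p^{J_{n,i}}\cong W_{n,i}$. They give an identification
$$
K=\FF_p^{\ZZ}\cong\prod_{n,i}W_{n,i},
$$
through which $\Ga$ acts on $K$ by automorphisms and $R^3$ acts by translations. Let $\tau$ be the shift, given by $(\tau x)_j=x_{j-1}$. Let $H$ be the subgroup of $\Aut(K)$ generated by $\Ga$ and $\tau$, and let $H'$ be the subgroup of $\Aff(K)$ generated by $\Ga\ltimes R^3$ and $\tau$.

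Consider the events
$$
E_{n,i}=\{x\in K\ :\ x\text{ vanishes on }J_{n,i}\}.
$$
They are independent and $\Ga$-invariant, and $\nu(E_{n,i})=\eps_n:=p^{-3e_n}\le8^{-n}$.

\medskip
\noindent$\bullet$ \emph{First step: the action of $H$ has no spectral gap.}
Let $A_n=\bigcup_{i=1}^nE_{n,i}$. Since $n\eps_n\le1/8$, we have
$$
n\eps_n/2\le\nu(A_n)\le n\eps_n\le 1/8 .
$$
The set $A_n$ is $\Ga$-invariant. As $\tau E_{n,i}=E_{n,i+1}$ for $i<n$, we have
$$
\nu(\tau A_n\triangle A_n)\le2\eps_n\le\frac4n\,\nu(A_n).
$$
After normalization, the vectors $1_{A_n}-\nu(A_n)$ are thus almost invariant under $H$.

\medskip
\noindent$\bullet$ \emph{Second step: the $\sigma$-algebra of $\Ga$-invariant sets is atomic.}
Over a finite product of fields, $SL_3$ is generated by elementary matrices. By the Chinese remainder theorem, $\Ga$ is therefore dense in the compact group
$$
G=\prod_{n,i}SL_3(R/Q_{n,i}R).
$$
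So the $\Ga$-invariant functions in $L^2(K)$ are $G$-invariant. Each factor of $G$ is transitive on $W_{n,i}\setminus\{0\}$. Hence the $G$-orbit of $x$ is determined by the set of pairs $(n,i)$ with $x\in E_{n,i}$. Since $\sum_nn\eps_n<\infty$, this set is almost surely finite, by the Borel--Cantelli lemma. Thus countably many $G$-orbits cover almost all of $K$.

\medskip
\noindent$\bullet$ \emph{Third step: the action of $H$ is strongly ergodic.}
Let $(B_j)$ be a sequence of sets with $\nu(gB_j\triangle B_j)\to0$ for all $g\in H$. Let $f_j$ be the projection of $1_{B_j}$ onto the $\Ga$-invariant functions. By property (T), $\Vert1_{B_j}-f_j\Vert\to0$. By the second step, the $\Ga$-invariant functions with values in $[0,1]$ form a compact subset of $L^2(K)$. So the sequence $(1_{B_j})$ is relatively compact.

Each limit point is the indicator function of a $\tau$-invariant set, which is null or conull because the shift is ergodic. Hence $\nu(B_j)(1-\nu(B_j))\to0$. This proves (i).

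\medskip
\noindent$\bullet$ \emph{Fourth step: the action of $H'$.}
By the Chinese remainder theorem, $R^3$ is dense in $K$. So the Kazhdan group $\Ga\ltimes R^3$ acts ergodically, and hence with a spectral gap. The same is then true of $H'$. The action of $H'$ is weakly mixing, since $H'$ contains $\tau$. Finally, $(x,y)\mapsto x-y$ is a factor map from the diagonal action of $H'$ onto the action of $\paut(H')=H$, which has no spectral gap. So $H'$ has no stable spectral gap, and (ii) is proved. \qed

\end{document}
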